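# Higher times and the geometry of $\mathrm{T\bar T}_s$ and Smirnov–Zamolodchikov deformations of 2D integrable field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical $\mathrm{T\bar T}$ deformation is a field-dependent change of the two space-time coordinates. Conti, Negro and Tateo generalised this map by replacing the stress-energy tensor with higher-spin currents. We extend it to all the times of an integrable hierarchy, with an arbitrary matrix of couplings. When the matrix is antisymmetric, the map solves the Smirnov–Zamolodchikov flow to all orders, for currents of any spin and in massive as well as massless theories. It gives the deformed Lagrangian in closed parametric form, preserves the action variables, and determines the finite-volume charges at any momentum. For the sine-Gordon model we prove the converse: the deformed equation has a local Lagrangian only if the matrix is antisymmetric. In particular, its $\mathrm{T\bar T}_s$ deformations with $s\neq1$ have none, although they obey the proposed Burgers-type equations. All results are classical.

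## 1 Introduction

An integrable two-dimensional field theory remains integrable when it is perturbed by the antisymmetric product of any two of its conserved currents [1]. The simplest of these Smirnov–Zamolodchikov (SZ) perturbations is $\mathrm{T\bar T}$ [1,2]. Its energies on a circle of length $R$ obey

$$
\partial_\tau E=E\,\partial_RE+P^2/R ,\tag{1.1}
$$

and its classical solutions follow from the undeformed ones by a field-dependent change of coordinates [3,4].

Let us write each current as a closed one-form $J_a$ with charge $Q_a$. In a relativistic theory the label $a$ is the spin, and $Q_{\pm1}=(E\pm P)/2$. Let $X^{\pm1}=t\mp x$ be the light-cone coordinates of the deformed theory and $Y^{\pm1}$ those of the undeformed one. Conti, Negro and Tateo [5] introduced the $\mathrm{T\bar T}_s$ models through the map

$$
dY^{-1}=dX^{-1}+2\tau J_s,\qquad dY^{1}=dX^{1}-2\tau J_{-s},\tag{1.2}
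$$

which is $\mathrm{T\bar T}$ for $s=1$. From a computation with one family of currents of the massless free boson, they inferred a scattering phase proportional to $\sinh(\theta-s\theta')$ and a set of generalised Burgers equations. They left three questions open. Does the classical derivation extend to generic currents and to massive theories? Do the models have a Lagrangian? Are the SZ perturbations themselves changes of coordinates?

There has been partial progress since. Le Floch and Mezei [6] found the infinitesimal variation of all the charges under an SZ perturbation. They closed the flow equations for $\mathrm{T\bar T}$, and for the zero-momentum states of one Lorentz-breaking family. They also argued that the spectrum of [5] is not that of a local perturbation when $s\ne1$. General flow equations were obtained in [7] by inserting a CDD factor in a twisted thermodynamic Bethe ansatz. Classical higher-spin Lagrangian flows have been studied for the free boson and for sigma models with auxiliary fields, by recursion and in perturbation theory [8,9]. Exact solutions by field-dependent transformations are known when the currents generate translations or internal symmetries [10,11], and for free particles [12]. To our knowledge, none was known for the higher-spin flows of a general interacting field theory.

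The map (1.2) shifts only $x$ and $t$, but every charge $Q_a$ generates a flow with its own time $Y^a$. In this paper we shall let the currents shift all these times:

$$
dY^a=dX^a+\tau\lambda^{ab}J_b .\tag{1.3}
$$

Here $\lambda$ is a constant matrix, and (1.2) is the case $\lambda^{-1,s}=-\lambda^{1,-s}=2$. We prove the following.

1. For antisymmetric $\lambda$, the map (1.3) solves the SZ flow driven by $\frac12\lambda^{ab}J_a\wedge J_b$ to all orders, up to a local redefinition of the fields. The deformed action is (3.6).
2. The map then preserves the action variables. The finite-volume charges obey the closed equations (4.3) and (4.4) at any momentum.
3. The Burgers-type equations of [5] hold classically for every Lorentz-invariant theory and every choice of currents of definite spin.
4. In the sine-Gordon model, (1.3) produces the scattering phase (4.7). The deformed equation has a local Lagrangian if and only if $\lambda$ is antisymmetric.

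Several ingredients come from earlier work. Extending a Lagrangian to a two-form in the space of times is the idea of Lagrangian multiforms [13]. The picture of a deformation as a charge-dependent twist appears in [7] and, for spin chains, in [14]. Maps such as (1.2) are known as reciprocal transformations, and they generically make a Poisson bracket non-local [15]. A shift of all times by potentials of conservation laws also occurs in Givental's action on Dubrovin–Zhang hierarchies [16].

## 2 Conserved currents in the space of higher times

### 2.1 The undeformed hierarchy

Consider canonical fields $u=(\phi^i,\pi_i)$, where the $\phi^i$ may be angles. A *local function* is a smooth function of finitely many of the variables $u_k=\partial^ku$, with $\partial=\partial_x$. We denote by $\delta$ the exterior derivative on the space with coordinates $u_k$. Vector fields act on forms by Lie derivative, and they are called *evolutionary* if they commute with $\partial$.

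We use two elementary facts. Every one-form can be written uniquely as $F_j\,\delta u^j+\partial\gamma$, by integration by parts. A local function annihilated by $\partial$ is constant, and a one-form annihilated by $\partial$ is zero.

A *hierarchy* is a finite set of charges $Q_a=\int q_a\,dx$ in involution, with local densities $q_a$. Their Hamiltonian vector fields $D_a$ commute, and $\iota_a$ denotes contraction with $D_a$. The set contains $Q_t=E$ and $Q_x=-P$, with $q_x=\pi_i\partial\phi^i$ and $D_x=\partial$. We assume that there is a *vacuum*: a constant field, fixed by all the flows, on which the $q_a$ vanish. The Klein–Gordon, sine-Gordon, affine Toda and nonlinear Schrödinger models are examples. In relativistic theories we also use the spin basis, with $Y^{\pm1}=Y^t\mp Y^x$.

Involution means that

$$
D_bq_a=\partial J_{ab}\tag{2.1}
$$

for local functions $J_{ab}$, which we normalise to vanish on the vacuum. In particular $J_{ax}=q_a$. The difference $D_cJ_{ab}-D_bJ_{ac}$ is annihilated by $\partial$ and vanishes on the vacuum, so it is zero. Hence

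$$
J_a=J_{ab}\,dY^b
$$

is closed on every joint solution $u(Y)$ of the flows.

Set $\alpha_x=\pi_i\delta\phi^i$. Hamilton's equations state that

$$
\delta q_a=-\iota_a\delta\alpha_x+\partial\alpha_a ,\tag{2.2}
$$

and this defines the one-forms $\alpha_a$. Applying $\delta$ gives $D_b\delta\alpha_x=\partial\delta\alpha_b$. Therefore

$$
\partial\,\delta J_{ab}=D_b\,\delta q_a=\partial\left(-\iota_a\delta\alpha_b+D_b\alpha_a\right),
$$

and we can remove $\partial$:

$$
\delta J_{ab}=-\iota_a\delta\alpha_b+D_b\alpha_a .\tag{2.3}
$$

Now define

$$
\mathcal L_{ab}=\iota_a\alpha_b-J_{ab}.\tag{2.4}
$$

By Cartan's formula, (2.3) is equivalent to

$$
\delta\mathcal L_{ab}=D_a\alpha_b-D_b\alpha_a .\tag{2.5}
$$

It follows that $\mathcal L_{ab}+\mathcal L_{ba}$ and the cyclic sum of $D_a\mathcal L_{bc}$ are constants. Both vanish on the vacuum. Thus $\mathcal L=\frac12\mathcal L_{ab}\,dY^a\wedge dY^b$ is a closed two-form. Its component $\mathcal L_{tx}=\pi_i\dot\phi^i-q_t$ is the on-shell Lagrangian.

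### 2.2 A strategy to deform the hierarchy

For any matrix $\lambda$, the deformed theory is built as follows.

- Start from a joint solution $u(Y)$, choose potentials with $d\chi_a=J_a$, and set
$$
X^a=Y^a-\tau\lambda^{ab}\chi_b(Y),\qquad v(X)=u(Y(X)).\tag{2.6}
$$
If the matrix $\tau\lambda J$ has norm uniformly smaller than one, $\tau\lambda\chi$ is a contraction and $Y\mapsto X$ is a global diffeomorphism. This holds at small $\tau$ for solutions with bounded derivatives, such as multi-solitons.

- Compute the Jacobian $N^a_c=\partial Y^a/\partial X^c$, which is the local matrix $N=(1-\tau\lambda J)^{-1}$. The deformed flows, currents and one-forms are
$$
\tilde D_c=N^b_cD_b,\qquad \tilde J_{ac}=J_{ab}N^b_c,\qquad \tilde\alpha_c=N^b_c\,\alpha_b .\tag{2.7}
$$
They satisfy
$$
N^a_c=\delta^a_c+\tau\lambda^{ab}\tilde J_{bc}.\tag{2.8}
$$
The $\tilde D_c$ are dual to the closed forms $dX^a$, so they commute. This gives $\tilde D_cN^b_d=\tilde D_dN^b_c$ and $\tilde D_c\tilde J_{ad}=\tilde D_d\tilde J_{ac}$.

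- Put $\tilde\partial=\tilde D_x$ and $\tilde q_a=\tilde J_{ax}$, and replace the $u_k$ with
$$
v_k=\tilde\partial^{\,k}u=u_k+O(\tau).\tag{2.9}
$$
This substitution is invertible as a power series in $\tau$ with local coefficients. In the variables $v_k$, the $\tilde D_c$ are evolutionary.

- Restrict to the plane $(X^x,X^t)=(x,t)$, with the other $X^a$ set to zero. The deformed equation of motion is $\partial_tv=\tilde D_tv$.

The two-dimensional equation and its action are understood as formal power series in $\tau$, local at each order. The solutions (2.6) exist at finite $\tau$, and their Taylor series solve that equation.

## 3 Deformations induced by an antisymmetric coupling matrix

In this section $\lambda^{ab}=-\lambda^{ba}$, and

$$
O_{cd}=\lambda^{ab}\tilde J_{ac}\tilde J_{bd}
$$

denotes the components of $\frac12\lambda^{ab}J_a\wedge J_b$ in the coordinates $X$.

### 3.1 The deformed Lagrangian

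It is convenient to treat $\tau$ as one more coordinate, annihilated by the $D_a$, so that $\delta\tau\neq0$. On a one-form $\gamma$ we have

$$
\tilde D_c\gamma=N^a_c\,D_a\gamma+(\iota_a\gamma)\,\delta N^a_c .
$$

Using $\tilde D_cN^b_d=\tilde D_dN^b_c$, we find

$$
\tilde D_c\tilde\alpha_d-\tilde D_d\tilde\alpha_c
=N^a_cN^b_d\,(D_a\alpha_b-D_b\alpha_a)+(\iota_a\alpha_b)\left(N^b_d\,\delta N^a_c-N^b_c\,\delta N^a_d\right).
$$

Inserting (2.4) and (2.5), and using the antisymmetry of $\mathcal L_{ab}$, this becomes

$$
\tilde D_c\tilde\alpha_d-\tilde D_d\tilde\alpha_c
=\delta\!\left(N^a_cN^b_d\mathcal L_{ab}\right)+\tilde J_{ad}\,\delta N^a_c-\tilde J_{ac}\,\delta N^a_d .\tag{3.1}
$$

So far $\lambda$ could be arbitrary. By (2.8) and the antisymmetry of $\lambda$, the last two terms equal $-\tau\,\delta O_{cd}-2O_{cd}\,\delta\tau$. Hence

$$
\tilde D_c\tilde\alpha_d-\tilde D_d\tilde\alpha_c=\delta\tilde{\mathcal L}_{cd}-O_{cd}\,\delta\tau ,\tag{3.2}
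$$

where $\tilde{\mathcal L}_{cd}$ are the components, in the coordinates $X$, of

$$
\tilde{\mathcal L}=\mathcal L-\frac\tau2\,\lambda^{ab}J_a\wedge J_b .\tag{3.3}
$$

For $\mathrm{T\bar T}$ this is the known rule that, in the undeformed coordinates, the Lagrangian is corrected only at first order [4,17]. An analogue for internal symmetries is given in [10].

Relation (2.4) also survives. Writing $\tilde\iota_c$ for contraction with $\tilde D_c$,

$$
\tilde\iota_c\tilde\alpha_d-\tilde{\mathcal L}_{cd}
=N^a_c\tilde J_{ad}+\tau O_{cd}
=\tilde J_{cd}+\tau\,(O_{dc}+O_{cd})=\tilde J_{cd}.\tag{3.4}
$$

Applying $\delta$ to (3.4) and using (3.2), we arrive at the central identity

$$
\delta\tilde J_{cd}=-\tilde\iota_c\,\delta\tilde\alpha_d+\tilde D_d\tilde\alpha_c-O_{cd}\,\delta\tau .\tag{3.5}
$$

At fixed $\tau$ and $d=x$, this is (2.2) for the deformed theory. Each $\tilde D_c$ is therefore Hamiltonian, with density $\tilde q_c$, for the local symplectic form $\tilde\Omega=\int\delta\tilde\alpha_x\,dx$.

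This form is non-degenerate. Indeed, consider the map that sends an evolutionary field $W$ to $\iota_W\delta\tilde\alpha_x$, modulo total derivatives. It is bijective at $\tau=0$, and hence bijective on power series.

The deformed action is

$$
S=\int\left(\iota_{\dot v}\,\tilde\alpha_x-\tilde q_t\right)dx\,dt ,\tag{3.6}
$$

where $\iota_{\dot v}$ replaces each $\delta v_k$ with $\partial_tv_k$. By (3.5), its variation along $\epsilon$ is $\int\tilde\Omega(\epsilon,\dot v-\tilde D_tv)\,dt$. The Euler–Lagrange equation is thus exactly $\partial_tv=\tilde D_tv$. By (3.4), the on-shell Lagrangian is $\tilde{\mathcal L}_{tx}$.

Every term in (3.6) is given in closed form by (2.7). Only the substitution (2.9) is implicit.

### 3.2 The Smirnov–Zamolodchikov flow

By a solution of the SZ flow we mean a family of hierarchies, with fixed canonical bracket and vacuum, whose charges obey

$$
\partial_\tau\tilde Q_c=-\int\lambda^{ab}\tilde J_{ac}\,\tilde q_b\,dx=-\int O_{cx}\,dx .\tag{3.7}
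$$

The currents are those of the theory at coupling $\tau$. For $c=t$ the right-hand side is the bilinear perturbation of [1]. For general $c$ it is the classical form of the variation found in [6].

We now show that *the hierarchy (2.7), written in suitable local variables, solves (3.7) to all orders.* The variables are found by Moser's method [18].

Let $\partial_\tau|_v$ be the derivative at fixed $v_k$. It commutes with $\tilde\partial$. By non-degeneracy, there is a unique evolutionary field $W$ such that $Z=\partial_\tau|_v+W$ satisfies

$$
\iota_Z\,\delta\tilde\alpha_x=\tilde\partial\gamma+h\,\delta\tau\tag{3.8}
$$

for some one-form $\gamma$ and function $h$. The field $W$ vanishes on the vacuum, because $\tilde J$ does and (2.9) is trivial on constant fields.

Define new fields $\hat u=v+O(\tau)$ by solving $Z\hat u=0$ order by order. Since $Z$ commutes with $\tilde\partial$, it annihilates all the $\tilde\partial^k\hat u$. Thus $Z$ is the $\tau$-derivative at fixed $\hat u$.

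By (3.8) and Cartan's formula, on surfaces of constant $\tau$,

$$
Z\tilde\alpha_x=\tilde\partial\gamma+\delta(\iota_Z\tilde\alpha_x).
$$

Up to exact forms and total derivatives, $\tilde\alpha_x$ is therefore independent of $\tau$ in the new variables. It equals $\hat\pi_i\,\delta\hat\phi^i$, so the fields $\hat u$ are canonical.

Finally, contract (3.5) with $Z$ at $d=x$. Since $\tilde\iota_c\,\delta\tau=0$, equation (3.8) gives

$$
Z\tilde q_c=-O_{cx}+\tilde\partial\left(\tilde\iota_c\gamma+\iota_Z\tilde\alpha_c\right).\tag{3.9}
$$

Integrating over $x$ yields (3.7).

Appendix A shows that the solution of (3.7) is unique up to local canonical transformations. Hence *every classical SZ flow of a hierarchy is the change of coordinates (1.3), followed by a local redefinition of the fields.* This answers the third question raised in [5].

### 3.3 The massless free boson

As a check, let us take the massless boson. Set $p=\frac12(\pi-\partial\phi)$ and $\bar p=\frac12(\pi+\partial\phi)$, with densities

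$$
q_n=\frac{2}{n+1}\,p^{n+1},\qquad q_{-n}=\frac{2}{n+1}\,\bar p^{\,n+1},\qquad n=1,s .
$$

The definitions of section 2.1 give $d\phi=\mu+\bar\mu$ and $\alpha_a\,dY^a=(\bar\mu-\mu)\,\delta\phi$, where

$$
\mu=p\,dY^1+p^s\,dY^s,\qquad\bar\mu=\bar p\,dY^{-1}+\bar p^{\,s}\,dY^{-s}.
$$

The currents we need are

$$
J_s=-q_s\,dY^1-p^{2s}dY^s,\qquad J_{-s}=q_{-s}\,dY^{-1}+\bar p^{\,2s}dY^{-s},\qquad J_1=-p^2dY^1-s\,q_s\,dY^s .
$$

Choose $s>1$ and $\lambda^{-s,s}=-\lambda^{s,-s}=1$. On the physical plane, $dY^{\pm1}=dX^{\pm1}$ and $dY^{\mp s}=\pm\tau J_{\pm s}$. Introduce

$$
z=p\bar p,\qquad w=\tau z^s,\qquad\kappa=\frac{s-1}{s+1}.
$$

Solving the linear equations for $J_{\pm s}$, we find

$$
J_s=\frac{-q_s\,dX^1+\tau p^{2s}q_{-s}\,dX^{-1}}{1-w^2},\qquad
J_{-s}=\frac{q_{-s}\,dX^{-1}-\tau\bar p^{\,2s}q_s\,dX^1}{1-w^2}.
$$

With $\partial_\pm=\partial/\partial X^{\pm1}$, it follows that

$$
(\partial_+\phi,\partial_-\phi)=\frac{1+\kappa w}{1+w}\,(p,\bar p),\qquad
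\tilde\alpha_{-1}=\bar p\,\frac{1-\kappa w}{1-w}\,\delta\phi,\qquad
\tilde J_{1,-1}=\frac{(1-\kappa^2)\,zw}{1-w^2}.
$$

Equation (3.4) then gives the Lagrangian in parametric form:

$$
\tilde{\mathcal L}_{1,-1}=z\,\frac{1+\kappa^2w}{1+w},\qquad
\partial_+\phi\,\partial_-\phi=z\left(\frac{1+\kappa w}{1+w}\right)^2 .\tag{3.10}
$$

Direct differentiation at fixed $\partial_\pm\phi$ gives

$$
\partial_\tau\tilde{\mathcal L}_{1,-1}=\frac{(1-\kappa)^2z^{s+1}}{1-w^2}=O_{1,-1}.
$$

So (3.10) solves the higher-spin flow considered in [8,9]. Setting $s=1$ in (3.10) gives the Nambu–Goto Lagrangian.

## 4 The finite-volume charges

### 4.1 The classical Burgers-type equations

Suppose that $u(Y+\ell)=u(Y)$ for a vector $\ell$ in the space of times. The charges $Q_a=\int_Y^{Y+\ell}J_a$ do not depend on the path or on $Y$. By (2.6), for any $\lambda$, the deformed solution has the same charges and a period $L$ given by

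$$
\ell^a=L^a+\tau\lambda^{ab}Q_b .\tag{4.1}
$$

The ordinary cylinder corresponds to $L^x=R$, with the other components zero. In general $\ell$ then has components along the higher times, so the undeformed field is periodic in $x$ only up to a higher symmetry.

To compare states at different $\tau$ we need labels that the deformation preserves. Let $u_r$ be a closed loop of solutions with common $\ell$ and $Q_a$, for instance a cycle on an invariant torus. Its action variable is

$$
I=\frac1{2\pi}\oint dr\int_0^\ell\alpha_b(\partial_ru)\,dY^b ,\tag{4.2}
$$

where the inner integral runs along the straight segment. The deformed action variable $\tilde I$ is defined in the same way from $\tilde\alpha_c$, $v_r$ and $L$. On the ordinary cylinder, section 3.2 identifies it with $\frac1{2\pi}\oint\!\int\hat\pi_i\,\delta\hat\phi^i\,dx$.

We prove in appendix B that *$\tilde I=I$ for antisymmetric $\lambda$.*

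Consider any smooth family of undeformed tori labelled by $\ell$ and by their actions $I$, with charges $Q^{(0)}_c(\ell,I)$. The charges of the SZ-deformed theory are then

$$
Q_c(L,I,\tau)=Q_c^{(0)}\big(L+\tau\lambda Q(L,I,\tau),\,I\big).\tag{4.3}
$$

Let $M_{ca}=\partial Q^{(0)}_c/\partial\ell^a$. Differentiating (4.3) gives

$$
(1-\tau M\lambda)\,\partial_\tau Q=M\lambda Q,\qquad(1-\tau M\lambda)\,\partial_LQ=M .
$$

As long as $1-\tau M\lambda$ is invertible, we obtain

$$
\partial_\tau Q_c=\lambda^{ab}Q_b\,\frac{\partial Q_c}{\partial L^a}.\tag{4.4}
$$

Three remarks are in order.

1. For $\lambda^{xt}=-\lambda^{tx}=1$, Lorentz covariance gives $\partial E/\partial L^t=P/R$ at $L^t=0$, and (4.4) reduces to (1.1).

2. For $\lambda^{xs}=-\lambda^{sx}=1$, equation (4.4) reads
$$
\partial_\tau Q_c=Q_s\,\partial_RQ_c+P\,\frac{\partial Q_c}{\partial L^s}.
$$
At $P=0$ this is the equation of [6]. At non-zero momentum, the missing ingredient is the twist $\ell^s=\tau P$.

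3. Equation (4.4) is the classical counterpart of the flow equation of [7]. There the CDD factor is the input, whereas here the equation follows from the local Hamiltonian flow (3.7).

### 4.2 The $\mathrm{T\bar T}_s$ models with generic currents

For the map (1.2), the period $\ell$ lies in the physical plane. By (4.1), it has $\ell^{\mp1}=\pm(R+2\tau Q_{\pm s})$. For small $\tau$ it is space-like, and we can write

$$
\mathcal R_0\,e^{\pm\theta_0}=R+2\tau Q_{\pm s}.\tag{4.5}
$$

In a Lorentz-invariant theory, the undeformed solution is then the boost by $\theta_0$ of a solution on a circle of length $\mathcal R_0$. We label the state by that solution. A charge of spin $k$ is multiplied by $e^{k\theta_0}$ under the boost, so

$$
Q_k(R,\tau)=e^{k\theta_0}\,Q_k^{(0)}(\mathcal R_0).\tag{4.6}
$$

Relations (4.5) and (4.6) are those obtained in section 4.2 of [5] from the conjectured scattering phase. The generalised Burgers equations of [5] follow from them by differentiation. The derivation above holds for any mass and any currents of definite spin.

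In a conformal theory, chiral charges scale as $Q^{(0)}_{\pm k}=c_{\pm k}\,\mathcal R_0^{-k}$ for $k>0$. Hence

$$
Q_{\pm k}=\frac{c_{\pm k}}{(R+2\tau Q_{\mp s})^k},
$$

for both signs of $s$. These are the algebraic equations that [5] derived for $s<0$ and one family of currents, and assumed in general.

### 4.3 The Klein–Gordon model

For a particle with charges $e_a(\theta)=\frac m2e^{a\theta}$, define

$$
\Phi(\theta,\theta')=-\tau\lambda^{ab}e_a(\theta)\,e_b(\theta').\tag{4.7}
$$

Consider a finite superposition of Klein–Gordon waves with phases $\psi_j+e_a(\theta_j)Y^a$. It has period $\ell$ if $-\ell^ae_a(\theta_j)=2\pi n_j$ with integer $n_j$.

At fixed $\ell$, the actions $I_j$ are conjugate to the $\psi_j$. By (2.3), $Q_a$ generates $\sum_je_a(\theta_j)\,\partial_{\psi_j}$, so $Q_a=\sum_jI_j\,e_a(\theta_j)$. Equation (4.1) becomes

$$
mR\sinh\theta_i+\sum_jI_j\,\Phi(\theta_i,\theta_j)=2\pi n_i .\tag{4.8}
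$$

These are Bethe equations with scattering phase $\Phi$ and with actions in place of occupation numbers. They are exact in the classical theory at finite $R$.

## 5 The sine-Gordon model

### 5.1 The scattering phase

Take $q_t=\frac12\pi^2+\frac12(\partial\phi)^2+1-\cos\phi$, with $\phi$ an angle. We use the following standard facts [19]. There is a local charge for each odd spin $a$, and these charges are in involution. They are additive on multi-kink solutions, and can be normalised so that a kink of rapidity $\theta$ carries $e_a(\theta)=4e^{a\theta}$. Their flows shift the kink phases linearly in the times.

The kink is

$$
\phi=4\arctan e^\xi,\qquad\xi=k_a(\theta)Y^a+\beta .
$$

On this family the symplectic form is $8\,d\beta\wedge d\theta$, so Hamilton's equations give $k_a=-e_a'/8$.

The two-kink solution, with $\theta_{12}=\theta_1-\theta_2>0$, is

$$
\tan\frac\phi4=\frac{e^{\xi_1}+e^{\xi_2}}{1-Ae^{\xi_1+\xi_2}},\qquad
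A=\tanh^2\frac{\theta_{12}}2,\qquad\xi_i=k_a(\theta_i)Y^a+\beta_i .
$$

Choose $\chi_a=\int_{-\infty}^{Y^x}q_a\,dY^x$. At fixed rapidities it is a function of $\xi_1$ and $\xi_2$. For any $\lambda$, the deformed solution is determined by

$$
\xi_i=k_a(\theta_i)\left(X^a+\tau\lambda^{ab}\chi_b(\xi_1,\xi_2)\right)+\beta_i .\tag{5.1}
$$

The deformed single kink obeys the same equation with its own potential $\chi^{(1)}_b(\xi)$.

Near kink 1 at early times, $\xi_2\to-\infty$. The field tends to a kink with phase $\xi_1$, and $\chi_b\to\chi_b^{(1)}(\xi_1)$. At late times $\xi_2\to+\infty$. The phase becomes $\xi_1+\ln A$, and

$$
\chi_b\to e_b(\theta_2)+\chi_b^{(1)}(\xi_1+\ln A).
$$

For kink 2, early and late times are exchanged. In both limits (5.1) therefore splits into two deformed single kinks. Their parameters $\beta_i$ change in the collision by

$$
\Delta\beta_1=\ln A+\tfrac18\,\partial_{\theta_1}\Phi(\theta_1,\theta_2),\qquad
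\Delta\beta_2=-\ln A-\tfrac18\,\partial_{\theta_2}\Phi(\theta_2,\theta_1),\tag{5.2}
$$

with $\Phi$ given by (4.7) at $m=8$. The additional displacement of kink 1 is $-\partial\Phi/\partial P_1$, which is the displacement produced by a scattering phase $\Phi$.

For the map (1.2) we find $\Phi=\tau m^2\sinh(\theta-s\theta')$, as proposed in [5]. More generally, the antisymmetric part of the matrix $\lambda^{-n,s}=-\lambda^{n,-s}=2$ gives

$$
\Phi=\frac{\tau m^2}2\left[\sinh(n\theta-s\theta')+\sinh(s\theta-n\theta')\right].\tag{5.3}
$$

Together with section 3.2, this proves at the classical level the suggestion of [5] that the phases (5.3) belong to the SZ perturbations.

### 5.2 The obstruction to a Lagrangian

Suppose that the deformed equation has a translation-invariant local Lagrangian that reduces to the sine-Gordon one at $\tau=0$. We allow arbitrary local redefinitions of the fields. Its symplectic current, with time derivatives eliminated by the equation of motion, gives a conserved two-form $\hat\Omega$. This form is the integral of a local density at each order in $\tau$, and it is canonical at $\tau=0$.

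We shall prove that *such a two-form exists only if $\lambda$ is antisymmetric, even if it is required only modulo $\tau^4$.*

Restrict $\hat\Omega$ to the deformed single kinks. Translation invariance gives

$$
\hat\Omega=f(\theta)\,d\beta\wedge d\theta,\qquad f=8+O(\tau).
$$

Next restrict it to the two-kink family. At each order in $\tau$, the solution (5.1) approaches two separated kinks exponentially fast as $t\to\pm\infty$. Differentiating with respect to the parameters adds only polynomial factors. By locality, $\hat\Omega$ tends to $\sum_if(\theta_i)\,d\beta_i\wedge d\theta_i$, evaluated on the incoming or the outgoing parameters.

Since $\hat\Omega$ is conserved, the two limits agree:

$$
f(\theta_1)\,\partial_{\theta_2}\Delta\beta_1=f(\theta_2)\,\partial_{\theta_1}\Delta\beta_2 .
$$

Insert (5.2) and use $\partial_{\theta_1}\ln A=2/\sinh\theta_{12}$. The condition becomes

$$
f(\theta_1)\,(1+\tau G_{12})=f(\theta_2)\,(1+\tau G_{21}),\tag{5.4}
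$$

where

$$
G_{ij}=G(\theta_i,\theta_j)=\sinh(\theta_i-\theta_j)\sum_{a,b}ab\,\lambda^{ab}e^{a\theta_i+b\theta_j}.
$$

Equation (5.4) is symmetric under $1\leftrightarrow2$, so it holds for either ordering of the rapidities.

Multiply (5.4) over the pairs $(1,2)$, $(2,3)$ and $(3,1)$. The unknown function $f$ cancels:

$$
(1+\tau G_{12})(1+\tau G_{23})(1+\tau G_{31})=(1+\tau G_{21})(1+\tau G_{32})(1+\tau G_{13}).\tag{5.5}
$$

Both sides are cubic in $\tau$, so equality modulo $\tau^4$ is equality of polynomials. Comparing their roots gives

$$
(G_{12}-G_{21})(G_{12}-G_{32})(G_{12}-G_{13})=0
$$

for all rapidities. The three factors are real-analytic on $\mathbb R^3$, so one of them vanishes identically.

If the second vanishes, set $\theta_3=\theta_2$. If the third vanishes, set $\theta_3=\theta_1$. Since $G(\theta,\theta)=0$, in either case $G=0$. So $G_{12}=G_{21}$ in all cases, which means

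$$
\sum_{a,b}ab\,(\lambda^{ab}+\lambda^{ba})\,e^{a\theta_1+b\theta_2}=0 .
$$

The spins are non-zero and the exponentials are linearly independent. Hence $\lambda$ is antisymmetric.

Combining this with (3.6), *the deformation (1.3) of the sine-Gordon model has a local Lagrangian if and only if $\lambda^{ab}=-\lambda^{ba}$.* The matrix of (1.2) is antisymmetric only for $s=1$. None of the other $\mathrm{T\bar T}_s$ deformations of this model is therefore Lagrangian.

We add two remarks.

1. The argument does not assume that the deformed charges generate the flows, or that the bracket is undeformed. This matters because, as observed in [5], the deformed energy and momentum of the $\mathrm{T\bar T}_s$ models need not generate translations.

2. A first-order analysis of (5.4) would not suffice. For $s=-1$ we have $G_{12}=-2(\cosh2\theta_1-\cosh2\theta_2)$, and $f=8e^{4\tau\cosh2\theta}$ solves (5.4) through order $\tau^2$. The obstruction in (5.5) first appears at order $\tau^3$.

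## 6 Conclusions

The $\mathrm{T\bar T}_s$ models and the SZ perturbations belong to a single family of coordinate transformations, acting on all the times of an integrable hierarchy. The SZ perturbations are its antisymmetric members. For them, the identity (3.5) gives the Lagrangian, the Hamiltonian structure and the flow equation, and the same map determines the finite-volume charges. The $\mathrm{T\bar T}_s$ maps obey the Burgers-type equations of [5], but in the sine-Gordon model they are not Lagrangian for $s\neq1$. Adding the transposed couplings, which shift the higher times $Y^{\pm s}$, restores a Lagrangian.

Several problems remain open. We have not derived the quantum spectrum, for which the twist by higher charges must be defined at the operator level. We have not studied the convergence of the substitution (2.9). Finally, the converse of section 5.2 was proved only for the sine-Gordon model. It cannot hold for every theory, since some $s<0$ maps leave the equation of the massless free boson unchanged [5].

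## Appendix A. Uniqueness of the flow

We drop the tildes. The densities of any solution of (3.7) satisfy

$$
\partial_\tau q_c=-O_{cx}+\partial r_c
$$

for some local $r_c$. Call the solution *strict* if $r_c=0$. By (2.1), the densities up to order $\tau^n$ determine the currents up to the same order. A strict solution is therefore fixed by its initial densities.

It remains to make an arbitrary solution strict. Replace $q_a$ with $q'_a=q_a+\partial f_a$, where $f_a$ vanishes on the vacuum. Then $J'_a=J_a+df_a$, and

$$
O'_{cx}=O_{cx}+D_cg_x-\partial g_c,\qquad g_c=\lambda^{ab}f_a\left(J_{bc}+\tfrac12D_cf_b\right).
$$

Let $K$ be the Hamiltonian vector field of $\int g_x\,dx$. It vanishes on the vacuum, since $g_x$ vanishes there to second order. The antisymmetry of the bracket gives $Kq'_c+D_cg_x=\partial\rho_c$ for some local $\rho_c$. We normalise $r_c$ and $\rho_c$ to vanish on the vacuum.

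Let $\Psi$ be the local canonical transformation defined by $\partial_\tau\Psi=\Psi\circ K$ and $\Psi|_{\tau=0}=1$. Then

$$
\partial_\tau(\Psi q'_c)=\Psi\left(-O'_{cx}+\partial\left(\partial_\tau f_c+r_c+\rho_c-g_c\right)\right).
$$

The equation $\partial_\tau f_c=g_c-r_c-\rho_c$, with $f_c|_{\tau=0}=0$, can be solved order by order. With this choice, $\Psi q'_c$ is a strict solution with the original initial densities.

Any two solutions of (3.7) with the same initial densities are thus related by a local canonical transformation.

## Appendix B. Invariance of the action variables

Take $\chi_a(0)=0$ in (2.6) for every $u_r$. The straight segment $X=\sigma L$, $0\le\sigma\le1$, is the image of a curve $C_r$ from $0$ to $\ell$:

$$
Y(r,\sigma)=\sigma L+\tau\lambda\,\chi(r,\sigma).
$$

Here $\chi(r,\sigma)$ is the potential evaluated along the curve. Put $\eta=\partial_rY=\tau\lambda\,\partial_r\chi$. The variation of the deformed field at fixed $X$ is $\partial_ru+\eta^aD_au$. By (2.7) and (2.4),

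$$
2\pi\tilde I=\oint dr\int_{C_r}\left[\alpha_b(\partial_ru)+\eta^a\mathcal L_{ab}+\eta^aJ_{ab}\right]dY^b .\tag{B.1}
$$

Let $\Sigma_r$ be the surface swept out by linear interpolation between the straight segment from $0$ to $\ell$ and $C_r$. By (2.5),

$$
d\left(\alpha_b(\partial_ru)\,dY^b\right)=\partial_r\mathcal L .
$$

By Stokes' theorem, the first term of (B.1) equals $2\pi I+\oint dr\int_{\Sigma_r}\partial_r\mathcal L$. Since $\mathcal L$ is closed,

$$
\frac d{dr}\int_{\Sigma_r}\mathcal L=\int_{\Sigma_r}\partial_r\mathcal L+\int_{C_r}\eta^a\mathcal L_{ab}\,dY^b ,
$$

and the left-hand side integrates to zero around the loop. Only the last term of (B.1) remains:

$$
2\pi(\tilde I-I)=\tau\lambda^{ab}\oint dr\int_0^1d\sigma\;\partial_\sigma\chi_a\,\partial_r\chi_b .\tag{B.2}
$$

Write $\chi_a=\sigma Q_a+\varphi_a$, where $\varphi_a$ is periodic in $r$ and vanishes at $\sigma=0,1$. The term containing $Q_a$ is a total $r$-derivative. The remaining integral, of $\partial_\sigma\varphi_a\,\partial_r\varphi_b$, is symmetric in $a$ and $b$, as two integrations by parts show. Hence (B.2) vanishes for antisymmetric $\lambda$.
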